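\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hs}{\mathcal H^\sharp}
\newcommand{\Ds}[1]{\mathcal D_\hbar^{\sharp,#1}}
\newcommand{\Ps}{P^\sharp_\hbar}
\newcommand{\Q}{Q_\hbar}
\newcommand{\Cc}{C^\infty_{\rm comp}}
\newcommand{\uH}{u_{H^2}}
\newcommand{\uA}{u_{\mathcal A}}
\newcommand{\unear}{u_{\mathcal A}^{R_0}}
\newcommand{\ufar}{u_{\mathcal A}^{\infty}}
\newcommand{\Ra}{R_{\rm I}}
\newcommand{\Rb}{R_{\rm II}}
\newcommand{\Rc}{R_{\rm III}}
\newcommand{\Rd}{R_{\rm IV}}
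\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\supp}{supp}

\title{An elementary proof of the black-box decomposition of high-frequency Helmholtz solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galkowski, Lafontaine, Spence, and Wunsch \cite{GLSW23} showed that, for black-box scattering problems with polynomially bounded solution operator, a high-frequency Helmholtz solution splits into a part obeying elliptic bounds and a part that is as regular as the scatterer allows. Their proof rests on the Helffer--Sj\"ostrand functional calculus and on semiclassical pseudodifferential operators.

We prove the same theorem using only eigenfunction expansions, Fourier series, and integration by parts. The argument consists of two short estimates on local solutions of the homogeneous equation, applied to the Helmholtz solution away from its source and to individual eigenfunctions.
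\end{abstract}

\section{Introduction}

\subsection{Context: the decomposition theorem of \cite{GLSW23} and related results}

Melenk and Sauter \cite{MS10,MS11} discovered that a solution of $\Delta u+k^2u=-f$, with $k$ large, can be written as $u=\uH+\uA$, where
\begin{itemize}
\item[(i)] $\uH$ has only two derivatives, but obeys the bounds of a coercive problem, and
\item[(ii)] $\uA$ may be as large as $u$, but is analytic.
\end{itemize}
They deduced that the $hp$-finite-element method is free of the pollution effect. The splitting was extended to smooth variable coefficients in $\R^d$ in \cite{LSW22}. It was then extended in \cite[Theorem A]{GLSW23} to the black-box framework of Sj\"ostrand and Zworski \cite{SZ91}, which includes both impenetrable and penetrable obstacles.

Versions for problems truncated by a perfectly matched layer (PML) appear in \cite{GLSW24}, \cite[\S7]{GS25}, and \cite{GMS26}. For piecewise-analytic media, \cite{BCM25} obtains a splitting by filtering the data, in the manner of \cite{MS10,MS11}. For constant coefficients and no obstacle, \cite{Sp23} gives an elementary proof by the Fourier transform. We know of no earlier elementary proof of the black-box theorem.

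\subsection{Informal statement of the main result}

Put $\hbar=k^{-1}$. Let $P_\hbar$ be a self-adjoint operator that equals a smooth elliptic differential operator $\Q$ outside a ball $B_{R_0}$, the black box, and let $\Ps$ be its counterpart on a large torus. Assume that outgoing solutions of $(P_\hbar-1)u=g$ grow at most polynomially in $\hbar^{-1}$, and that some function of $\Ps$ is regularising near the black box. Then, on a fixed ball,
\[
u=\uH+\unear+\ufar .
\]
Here $\uH$ and $\Ps\uH$ are bounded by $g$ uniformly in $\hbar$. The term $\unear$ is regular near the black box and $O(\hbar^\infty)$ away from it, while $\ufar$ is entire away from the black box and $O(\hbar^\infty)$ near it.

This result, stated precisely in \S\ref{s:statement}, is due to \cite{GLSW23}. The contribution of the present paper is its proof, which occupies \S\S\ref{s:lemmas}--\ref{s:proof}.

\subsection{Informal discussion of the ideas behind the proof}

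\paragraph{How the theorem was obtained in \cite{GLSW23}.}
There, $u$ is multiplied by a cut-off $\varphi$, moved to the torus, and split by a smooth function $\psi(\Ps)$. The work lies in describing this operator, and it draws on
\begin{itemize}
\item the Helffer--Sj\"ostrand formula \cite{HS89};
\item Sj\"ostrand's results \cite{Sj97} that $\psi(\Ps)$ is pseudolocal and essentially equals $\psi(\Q)$ outside the black box;
\item the Helffer--Robert theorem \cite{HR83} that $\psi(\Q)$ is a pseudodifferential operator; and
\item the calculus of operator wavefront sets and the semiclassical elliptic parametrix.
\end{itemize}
The paper \cite{GLSW24} relies on the same theory, and \cite[\S7]{GS25} also combines functional calculus with semiclassical tools. The splitting in \cite{GMS26} builds on the spatial and frequency pseudolocality theorems of \cite[Theorems 5.27 and 5.37]{AGS25}.

\paragraph{The argument of this paper.}
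We use none of these results, and never need the spatial structure of a function of $\Ps$. Instead we consider a single function $z$ with $(\Q-\mu)z=0$ on an open set outside the black box, and show two things.
\begin{itemize}
\item[(a)] After $z$ is cut off, its Fourier coefficients decay rapidly beyond frequency $\lambda/\hbar$, for a fixed $\lambda$ (Lemma \ref{l:fourier}).
\item[(b)] Each application of $\Ps-\mu$ to the cut-off error $[\Q,\chi]z$ gains a factor $\hbar$. The part of this error at a fixed spectral distance from $\mu$ is therefore $O(\hbar^\infty)$ (Lemma \ref{l:comm}).
\end{itemize}
Let $v$ be the orthogonal projection of $\varphi u$ onto the eigenfunctions of $\Ps$ with eigenvalue close to $1$. Then (b), with $z=u$, bounds $\varphi u-v$. Next write $v=\chi v+(1-\chi)v$, with $\chi=1$ near the black box. These two pieces have exactly the supports we want, so no pseudolocality is required. By the black-box axioms, $v$ involves only polynomially many eigenfunctions, and we may apply (a) and (b) to one eigenfunction at a time. It follows that a wider spectral projection changes $\chi v$ by $O(\hbar^\infty)$, and that truncating the Fourier series changes $(1-\chi)v$ by $O(\hbar^\infty)$. These two operations supply the required regularity.

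\paragraph{Ideas taken from earlier work.}
The outline of the decomposition comes from \cite{GLSW23}: the spectral splitting of $\varphi u$, the division by the function $\cE$ below, and the use of a Fourier multiplier away from the black box. Sharp Fourier cut-offs are used in \cite{MS10,Sp23}. The proof of (a) is the classical proof of microlocal elliptic regularity \cite[Theorem 8.3.1]{Ho83}, with a parameter. The gain from repeated commutators in (b) is also well known. It underlies the estimate $\psi_1(P)\chi\psi_2(P)=O(\hbar^\infty)$, for smooth $\psi_1,\psi_2$ with disjoint supports, in \cite{AGS25} and \cite[\S2]{GMS26}; this estimate is the closest antecedent of \eqref{e:near} below. Repeated commutators with a cut-off are applied to an incident wave in \cite[\S5]{CIP26}. What we add is the observation that, with the cut-offs taken in the above order, (a) and (b) prove the whole theorem.

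\subsection{Statement of the main result}\label{s:statement}

The black-box notation is recalled in \S\ref{s:bb}. The constants hidden in $\lesssim$, and the constants $C_{N,m}$, do not depend on $\hbar$, $\alpha$, $g$, or $u$. We write $C_0(\R)$ for the continuous functions that vanish at infinity.

\begin{thmA}[The black-box decomposition {\cite[Theorem A]{GLSW23}}]
Let $P_\hbar$ be a semiclassical black-box operator, let $\mathfrak H\subset(0,\hbar_0]$, and let $\Lambda>1$. Assume the following for $\hbar\in\mathfrak H$.
\begin{enumerate}
\item There are $\cD_{\rm out}\subset\cD_{\rm loc}$ and $M\geq0$ such that each $\chi\in\Cc(\R^d)$ equal to one near $B_{R_0}$ admits a constant $C$ with
\begin{equation}\label{e:res}
\|\chi y\|_{\cH}\leq C\hbar^{-M-1}\|g\|_{\cH}\quad\text{whenever }y\in\cD_{\rm out}\text{ and }(P_\hbar-1)y=\chi g .
\end{equation}
\item There is $\cE\in C_0(\R)$, without zeros in $[-\Lambda,\Lambda]$, such that $\cE(\Ps)=E+E_\infty$, where $E_\infty=O(\hbar^\infty)_{\Ds{-\infty}\to\Ds{\infty}}$ and
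\begin{equation}\label{e:reg}
\|\rho D(\alpha)Ey\|_{\Hs}\leq C_\cE(\alpha,\hbar)\|y\|_{\Hs}\quad\text{for all }y\in\Ds\infty,\ \alpha\in\mathfrak A .
\end{equation}
Here $\rho\in C^\infty(\T)$ equals one near $B_{R_0}$, and $(D(\alpha))_{\alpha\in\mathfrak A}$ is a family of black-box differentiation operators.
\end{enumerate}
Put $S_\cE:=\sup_{[-\Lambda,\Lambda]}|\cE|^{-1}$ and fix $R,\widetilde R\in(R_0,R_\sharp)$. Then there are $\lambda>1$ and radii $R_0<\Ra<\Rb<\Rc<\Rd<\widetilde R$ with the following property. If $\hbar\in\mathfrak H$, $g\in\cH$ is compactly supported in $B_R$, and $u\in\cD_{\rm out}$ solves $(P_\hbar-1)u=g$, then
\begin{equation}\label{e:dec}
u|_{B_R}=(\uH+\uA)|_{B_R}\quad\text{with }\uH\in\cD^\sharp,\ \uA\in\Ds\infty,
\end{equation}
and
\begin{equation}\label{e:HF}
\|\uH\|_{\Hs}+\|\Ps\uH\|_{\Hs}\lesssim\|g\|_\cH .
\end{equation}
Moreover $\uA=\unear+\ufar$, where both terms lie in $\Ds\infty$ and satisfy
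\begin{align}
\|D(\alpha)\unear\|_{\Hs(B_{\Rd})}&\lesssim C_\cE(\alpha,\hbar)\,S_\cE\,\hbar^{-M-1}\|g\|_\cH&&\text{for all }\alpha\in\mathfrak A,\label{e:LFnear}\\
\|\partial^\alpha\ufar\|_{\Hs(B_{\Ra}^c)}&\lesssim\lambda^{|\alpha|}\hbar^{-|\alpha|-M-1}\|g\|_\cH&&\text{for all }\alpha,\label{e:LFfar}
\end{align}
and, for all positive integers $N$ and $m$,
\begin{equation}\label{e:small}
\|\unear\|_{\Ds m(B_{\Rc}^c)}+\|\ufar\|_{\Ds m(B_{\Rb})}\leq C_{N,m}\hbar^N\|g\|_\cH .
\end{equation}

If $\rho=1$, there is also a decomposition satisfying \eqref{e:dec}, \eqref{e:HF}, and the global bound
\begin{equation}\label{e:global}
\|D(\alpha)\uA\|_{\Hs}\lesssim C_\cE(\alpha,\hbar)\,S_\cE\,\hbar^{-M-1}\|g\|_\cH\quad\text{for all }\alpha\in\mathfrak A .
\end{equation}

If $E_\infty=0$ then, in both decompositions, the functions, the hidden constants, and the $C_{N,m}$ are independent of $\cE$.
\end{thmA}

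\begin{remark}[Comparison with the statement in \cite{GLSW23}]\label{r:wording}
In \cite{GLSW23} the number $\Lambda$ depends on $\Q$, whereas here any $\Lambda>1$ is allowed. The wording of \cite{GLSW23} can be read as asserting also that $\uH$ and $\uA$ are independent of $\widetilde R$, and that $m$ in \eqref{e:small} need not be an integer. The construction there does depend on $\widetilde R$, and it uses the locality of integer powers of $\Ps$. For completeness, Appendix \ref{s:app} proves both stronger readings.
\end{remark}

\subsection{Outline of the paper}

Section \ref{s:bb} collects the definitions. Section \ref{s:lemmas} proves (a) and (b), and Section \ref{s:proof} deduces Theorem A. Appendix \ref{s:app} concerns only Remark \ref{r:wording}.

\section{Recap of the black-box framework}\label{s:bb}

\subsection{Definitions and notation}

The setting is that of \cite[\S2]{GLSW23}, which follows \cite{SZ91,Sj97}. Throughout, $D=-\ri\partial$, and ``near $B_r$'' means in a neighbourhood of $\overline{B_r}$.

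\paragraph{The operator $P_\hbar$.}
Let
\begin{equation}\label{BB1}\tag{BB1}
\cH=\cH_{R_0}\oplus L^2(\R^d\setminus B_{R_0},\omega\,\rd x),
\end{equation}
where $\cH_{R_0}$ is a Hilbert space and the weight $\omega$ equals one outside a compact set. A function that is constant near $B_{R_0}$ acts on $\cH_{R_0}$ as that constant. Functions vanishing on $B_{R_0}$ are identified with elements whose $\cH_{R_0}$-component is zero. Restriction to $B_r$, $r>R_0$, retains the $\cH_{R_0}$-component. An element $g$ is compactly supported in $B_R$ if $g=\chi g$ for some $\chi\in\Cc(B_R)$ equal to one near $B_{R_0}$.

Let $\Q=\sum_{|\alpha|\leq2}a_\alpha(x;\hbar)(\hbar D)^\alpha$ be formally self-adjoint on $L^2(\R^d,\omega\,\rd x)$ and equal to $-\hbar^2\Delta$ outside $B_{R_1}$, where $R_1>R_0$. The $a_\alpha$ are bounded in $C^\infty$ uniformly in $\hbar$, those with $|\alpha|=2$ do not depend on $\hbar$, and
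\begin{equation}\label{e:ell}
\sum_{|\alpha|=2}a_\alpha(x)\xi^\alpha\geq c|\xi|^2\quad\text{for some }c>0 .
\end{equation}
The weighted and unweighted $L^2$ norms are equivalent, and we pass between them freely.\footnote{The formal skew-adjointness of the operators $[\Q,x_j]$, with \eqref{e:ell}, gives $\nabla\omega=b\,\omega$ in distributions for a smooth vector field $b$. Thus $\omega$ is smooth and, being one near infinity, is everywhere positive.}

The operators $P_\hbar$ are self-adjoint on $\cH$, with a common domain $\cD$, and satisfy
\begin{gather}
y\in\cD\ \Longrightarrow\ y|_{\R^d\setminus B_{R_0}}\in H^2\ \text{ and }\ P_\hbar y=\Q y\text{ outside }B_{R_0},\label{BB2}\tag{BB2}\\
y\in H^2(\R^d),\ y=0\text{ near }B_{R_0}\ \Longrightarrow\ y\in\cD,\label{BB3}\tag{BB3}\\
\mathbf 1_{B_{R_0}}(P_\hbar+\ri)^{-1}\text{ is compact},\label{BB4}\tag{BB4}
\end{gather}
where $\mathbf 1_{B_{R_0}}$ projects onto $\cH_{R_0}$. The space $\cD_{\rm loc}$ consists of those $y\in\cH_{R_0}\oplus L^2_{\rm loc}$ with $\chi y\in\cD$ for every $\chi\in\Cc(\R^d)$ equal to one near $B_{R_0}$. On it, $P_\hbar y:=P_\hbar(\chi y)+\Q((1-\chi)y)$.

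\paragraph{The reference operator $\Ps$.}
Fix $R_\sharp>R_1$ with $\supp(1-\omega)\subset B_{R_\sharp}$, and put
\[
\T:=\R^d/(2R_\sharp\mathbb Z)^d,\qquad\Omega:=\T\setminus\overline{B_{R_0}},\qquad\Hs:=\cH_{R_0}\oplus L^2(\Omega,\omega\,\rd x).
\]
We view $B_{R_\sharp}$ as a subset of $\T$ and $\Q$ as an operator on $\T$, and write $B_r^c=\T\setminus B_r$. With $\chi\in\Cc(B_{R_\sharp})$ equal to one near $B_{R_0}$, define
\[
\cD^\sharp:=\{y\in\Hs:\chi y\in\cD,\ (1-\chi)y\in H^2(\T)\},\qquad\Ps y:=P_\hbar(\chi y)+\Q((1-\chi)y).
\]
This operator does not depend on $\chi$, and is self-adjoint with compact resolvent; see \cite[\S2]{Sj97}, \cite[Lemma 4.11]{DZ19}. This fact is needed to state Theorem A, and it is the only result of black-box theory that we quote. The final axiom bounds the number of eigenvalues, with multiplicity: for some $d^\sharp\geq d$,
\begin{equation}\label{BB5}\tag{BB5}
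N(\Ps,[-C,t])=O(\hbar^{-d^\sharp}t^{d^\sharp/2}),\qquad t\geq1 .
\end{equation}

\begin{definition}[Semiclassical black-box operator]
$P_\hbar$ is a semiclassical black-box operator if \eqref{BB1}--\eqref{BB5} hold.
\end{definition}

\paragraph{Norms.}
For a positive integer $m$, let $\Ds m$ be the domain of $(\Ps)^m$, with
\[
\|y\|_{\Ds m}:=\|y\|_{\Hs}+\|(\Ps)^my\|_{\Hs},
\]
and let $\Ds{-m}$ be its dual. Put $\Ds0:=\Hs$ and $\Ds\infty:=\bigcap_m\Ds m$. For $B=B_r$ or $B_r^c$, let $\|y\|_{\Hs(B)}$ be the norm of $y|_B$, and let $\|y\|_{\Ds m(B)}:=\|y\|_{\Hs(B)}+\|(\Ps)^my\|_{\Hs(B)}$. The condition on $E_\infty$ in Theorem A means that $\|E_\infty\|_{\Ds{-m}\to\Ds m}=O(\hbar^N)$ for all $m,N$. The same bounds then hold from $\Hs$ to $\Ds m$.

\begin{definition}[Black-box differentiation operators]\label{d:diff}
These are linear operators $D(\alpha)$ on $\Ds\infty$, indexed by a set $\mathfrak A$ of multi-indices, with $D(\alpha)y=\partial^\alpha y$ for $y\in\Cc(\Omega)$.
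\end{definition}

\subsection{Locality and the product rule}\label{s:local}

By \eqref{BB2}, $\Ps y=\Q y$ in $\Omega$ for every $y\in\cD^\sharp$. If $y\in H^2(\T)$ is supported in $\Omega$, then $y\in\cD^\sharp$ by \eqref{BB3}, and
\[
\langle\Ps y,y'\rangle=\langle y,\Ps y'\rangle=\langle y,\Q y'\rangle=\langle\Q y,y'\rangle\quad\text{for all }y'\in\cD^\sharp .
\]
Hence $\Ps y=\Q y$, with zero $\cH_{R_0}$-component. In particular,
\begin{equation}\label{e:local}
\Cc(\Omega)\subset\Ds\infty\quad\text{and}\quad(\Ps)^m=\Q^m\text{ on }\Cc(\Omega).
\end{equation}
It also follows that a cut-off equal to one near $B_{R_0}$ does not affect the $\cH_{R_0}$-component of $\Ps y$. For such cut-offs $\chi\in C^\infty(\T)$ and $\varphi\in\Cc(B_{R_\sharp})$ we therefore have
\begin{equation}\label{e:product}
\Ps(\chi y)=\chi\Ps y+[\Q,\chi]y\quad(y\in\cD^\sharp),\qquad
\Ps(\varphi y)=\varphi P_\hbar y+[\Q,\varphi]y\quad(y\in\cD_{\rm loc}).
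\end{equation}

\subsection{Spectral projections}

For a function $f$ on $\R$, the operator $f(\Ps)$ multiplies each eigenfunction with eigenvalue $t$ by $f(t)$. We write $\Pi_J:=1_J(\Ps)$.

Fix $\delta\in(0,\frac12]$ with $1+2\delta\leq\Lambda$. Given $\mu\in[0,2]$ and an interval $J\supset[\mu-\delta,\mu+\delta]$, let $\kappa(t):=(t-\mu)^{-1}$ for $t\notin J$ and $\kappa(t):=0$ for $t\in J$. Then $K_{J,\mu}:=\kappa(\Ps)$ satisfies
\begin{equation}\label{e:K}
I-\Pi_J=K_{J,\mu}(\Ps-\mu)\quad\text{on }\cD^\sharp .
\end{equation}
Since $|t-\mu|\geq\delta$ wherever $\kappa(t)\neq0$, we have $(1+|t|^m)|\kappa(t)|\leq C|t-\mu|^n$ for integers $n\geq m-1\geq0$, with $C$ depending only on $m,n,\delta$. By Parseval's identity,
\begin{equation}\label{e:Kbound}
\|K_{J,\mu}y\|_{\Ds m}\leq C\|(\Ps-\mu)^ny\|_{\Hs}\quad\text{for }y\in\Ds n,\ n\geq m-1 .
\end{equation}

\section{Two estimates on local solutions of the homogeneous equation}\label{s:lemmas}

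In this section $U\subset\T$ is a fixed open set, $0<\hbar\leq\hbar_0$, and
\begin{equation}\label{e:z}
\mu\in[0,2],\qquad z\in L^2(U),\qquad(\Q-\mu)z=0\text{ in }U .
\end{equation}
Constants may depend on the cut-offs and on the indices, but not on $\hbar$, $\mu$, or $z$.

By \eqref{e:ell}, we can fix $\lambda>1$, depending only on $\Q$, such that
\begin{equation}\label{e:p}
p(x):=\sum_{|\alpha|\leq2}a_\alpha(x;\hbar)(\hbar\xi)^\alpha-\mu\quad\text{satisfies}\quad|p(x)|\geq\frac c2|\hbar\xi|^2\quad\text{when }|\hbar\xi|>\lambda .
\end{equation}
Let $F$ be the orthogonal projection of $L^2(\T,\rd x)$ onto the span of the $\re^{\ri x\cdot\xi}$ with $\xi\in(\pi/R_\sharp)\mathbb Z^d$ and $|\hbar\xi|\leq\lambda$. By Parseval's identity,
\begin{equation}\label{e:bern}
\|\partial^\beta Fy\|_{L^2(\T)}\leq(\lambda/\hbar)^{|\beta|}\|y\|_{L^2(\T)}\quad\text{for all }\beta .
\end{equation}

\begin{lemma}[Fourier coefficients of a cut-off solution]\label{l:fourier}
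Assume \eqref{e:z} and let $\theta\in\Cc(U)$. Then $\theta z$ is smooth and, for all $\beta$ and $N$,
\begin{align}
\|\partial^\beta(I-F)(\theta z)\|_{L^2(\T)}&\leq C\hbar^N\|z\|_{L^2(U)},\label{e:tail}\\
\|(\hbar D)^\beta(\theta z)\|_{L^2(\T)}&\leq C\|z\|_{L^2(U)}.\label{e:interior}
\end{align}
\end{lemma}

\begin{proof}
Let $\xi\in(\pi/R_\sharp)\mathbb Z^d$ with $|\hbar\xi|>\lambda$, and let $b\in\Cc(U)$. Multiply the equation in \eqref{e:z} by $\re^{-\ri x\cdot\xi}\,b/p$ and integrate by parts. This gives
\[
\int z\,\re^{-\ri x\cdot\xi}\,b\,\rd x=\int z\,\re^{-\ri x\cdot\xi}\,Lb\,\rd x,
\qquad
Lb:=\sum_{1\leq|\alpha|\leq2}\hbar^{|\alpha|}\big(\xi^\alpha-(\xi-D)^\alpha\big)\Big(\frac{a_\alpha b}{p}\Big).
\]
The coefficients of $\hbar^{|\alpha|}(\xi^\alpha-(\xi-D)^\alpha)$ are $O(\hbar^{|\alpha|}|\xi|^{|\alpha|-1})$, and hence $O(|\hbar\xi|^2/|\xi|)$. By \eqref{e:p}, $|\hbar\xi|^2/p$ is bounded in $C^\infty(\T)$. Thus $|\xi|L$ is a differential operator whose coefficients are bounded in $C^\infty(\T)$, uniformly in $\hbar$, $\mu$, and $\xi$. Using the identity $n$ times, starting from $b=\theta$, we obtain
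\[
\Big|\int\theta z\,\re^{-\ri x\cdot\xi}\,\rd x\Big|=\Big|\int z\,\re^{-\ri x\cdot\xi}\,L^n\theta\,\rd x\Big|\leq C|\xi|^{-n}\|z\|_{L^2(U)} .
\]
In particular $\theta z$ is smooth. Take $n=|\beta|+N+d$. Then $|\xi|^{|\beta|-n}\leq\hbar^N|\xi|^{-d}$, and $|\xi|^{-d}$ is square-summable over the non-zero lattice points, so \eqref{e:tail} holds. Adding \eqref{e:bern} gives \eqref{e:interior}.
\end{proof}

\begin{lemma}[Spectral concentration of the cut-off error]\label{l:comm}
Assume \eqref{e:z} with $U\subset\Omega$, and let $\chi\in C^\infty(\T)$ with $\supp\nabla\chi\subset U$. Then $[\Q,\chi]z\in\Cc(U)$ and, for all $n\geq0$,
\begin{equation}\label{e:moments}
\big\|(\Ps-\mu)^n[\Q,\chi]z\big\|_{\Hs}\leq C\hbar^{n+1}\|z\|_{L^2(U)} .
\end{equation}
Consequently, for all $m$, $N$, and intervals $J\supset[\mu-\delta,\mu+\delta]$,
\begin{equation}\label{e:comm}
\big\|K_{J,\mu}[\Q,\chi]z\big\|_{\Ds m}\leq C\hbar^N\|z\|_{L^2(U)} .
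\end{equation}
\end{lemma}

\begin{proof}
Put $A_0:=\chi$ and $A_{n+1}:=\hbar^{-1}[\Q,A_n]$. When
\[
\big[a(\hbar D)^\alpha,b(\hbar D)^\beta\big]=a\big[(\hbar D)^\alpha,b\big](\hbar D)^\beta-b\big[(\hbar D)^\beta,a\big](\hbar D)^\alpha
\]
is expanded by the Leibniz rule, at least one factor $\hbar D$ falls on a coefficient in every term. By induction, for $n\geq1$ we have $A_n=\sum_{|\beta|\leq n}b_{n,\beta}(\hbar D)^\beta$, with the $b_{n,\beta}$ supported in $\supp\nabla\chi$ and bounded in $C^\infty$ uniformly in $\hbar$. Choose $\theta\in\Cc(U)$ equal to one near $\supp\nabla\chi$. By Lemma \ref{l:fourier}, $A_nz=A_n(\theta z)$ lies in $\Cc(U)$ and has norm at most $C\|z\|_{L^2(U)}$.

By \eqref{e:local} and the equation for $z$,
\[
(\Ps-\mu)A_nz=(\Q-\mu)A_nz=[\Q,A_n]z=\hbar A_{n+1}z\quad\text{for }n\geq1 .
\]
Hence $(\Ps-\mu)^n[\Q,\chi]z=\hbar^{n+1}A_{n+1}z$, which proves \eqref{e:moments}. The bound \eqref{e:comm} follows from \eqref{e:Kbound} with $n\geq\max\{m,N\}$.
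\end{proof}

\section{Proof of Theorem A}\label{s:proof}

We write $y\approx y'$ if $y-y'\in\Ds\infty$ and $\|y-y'\|_{\Ds m}\leq C_{N,m}\hbar^N\|g\|_\cH$ for all $N$, $m$, and $\hbar\in\mathfrak H$.

\subsection{The decomposition}\label{s:dec}

Choose any radii $R_0<\Ra<\Rb<\Rc<\Rd<\widetilde R$ such that $\rho=1$ on $B_{\Rd}$. Fix three cut-offs with values in $[0,1]$:
\begin{itemize}
\item $\varphi\in\Cc(B_{R_\sharp})$, equal to one near $B_R$;
\item $\chi\in\Cc(B_{\Rc})$, equal to one near $B_{\Rb}$;
\item $\gamma\in\Cc(\Omega)$, equal to one near $B_{\Ra}^c$.
\end{itemize}
With $J_0:=[1-\delta,1+\delta]$ and $J_1:=[-\Lambda,\Lambda]$, put
\[
w:=\varphi u\in\cD^\sharp,\qquad v:=\Pi_{J_0}w=\sum_jc_j\phi_j,
\]
where the $\phi_j$ are orthonormal eigenfunctions of $\Ps$ with eigenvalues $\mu_j\in J_0$. By \eqref{BB5} there are $O(\hbar^{-d^\sharp})$ of them. The bound \eqref{e:res}, with a cut-off equal to one near $B_{R_\sharp}$, and the Cauchy--Schwarz inequality give
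\begin{equation}\label{e:poly}
\|u\|_{\cH(B_{R_\sharp})}+\|v\|_{\Hs}\lesssim\hbar^{-M-1}\|g\|_\cH,\qquad\sum_j|c_j|\lesssim\hbar^{-M-1-d^\sharp/2}\|g\|_\cH .
\end{equation}

The operator $G:=(1_{J_1}/\cE)(\Ps)$, with the quotient taken to be zero outside $J_1$, has norm at most $S_\cE$ on $\Hs$ and range in $\Ds\infty$. Let
\begin{equation}\label{e:Pit}
\widetilde\Pi:=EG=\Pi_{J_1}-E_\infty G .
\end{equation}
Then $\widetilde\Pi$ maps $\Hs$ into $\Ds\infty$ and, by \eqref{e:reg},
\begin{equation}\label{e:Pireg}
\|\rho D(\alpha)\widetilde\Pi y\|_{\Hs}\leq C_\cE(\alpha,\hbar)\,S_\cE\|y\|_{\Hs}\quad\text{for all }y\in\Hs,\ \alpha\in\mathfrak A .
\end{equation}
We define
\begin{equation}\label{e:def}
\unear:=\widetilde\Pi(\chi v),\qquad\ufar:=\gamma F\big((1-\chi)v\big),\qquad\uA:=\unear+\ufar,\qquad\uH:=w-\uA .
\end{equation}
Both $\unear$ and $\ufar$ lie in $\Ds\infty$, the latter by \eqref{e:local}. Since $w=u$ on $B_R$, \eqref{e:dec} holds.

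\subsection{The high-frequency component}

By \eqref{e:product}, $(\Ps-1)w=g+[\Q,\varphi]u$. Therefore, by \eqref{e:K},
\[
w-v=K_{J_0,1}\,g+K_{J_0,1}[\Q,\varphi]u .
\]
On $U=B_{R_\sharp}\setminus\overline{B_R}$, which contains $\supp\nabla\varphi$, we have $(\Q-1)u=0$. Thus \eqref{e:comm} applies with $z=u$, and together with \eqref{e:poly} it gives
\begin{equation}\label{e:high}
w-v\approx K_{J_0,1}\,g .
\end{equation}
By \eqref{e:Kbound} with $m=1$ and $n=0$, $\|K_{J_0,1}\,g\|_{\Ds1}\lesssim\|g\|_\cH$. Hence \eqref{e:HF} will follow once we know that $\uA\approx v$.

\subsection{The low-frequency component}\label{s:low}

\paragraph{Step 1: the regularity bounds \eqref{e:LFnear} and \eqref{e:LFfar}.}
Since $\rho=1$ on $B_{\Rd}$, \eqref{e:LFnear} follows from \eqref{e:Pireg} and \eqref{e:poly}. Since $\gamma=1$ near $B_{\Ra}^c$, \eqref{e:LFfar} follows from \eqref{e:bern} and \eqref{e:poly}.

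\paragraph{Step 2: the part near the black box.}
Each $\phi_j$ solves $(\Q-\mu_j)\phi_j=0$ in $\Omega$, and $[\mu_j-\delta,\mu_j+\delta]\subset J_1$. By \eqref{e:K} and \eqref{e:product},
\[
(I-\Pi_{J_1})(\chi\phi_j)=K_{J_1,\mu_j}[\Q,\chi]\phi_j .
\]
By \eqref{e:comm} with $U=\Omega$, this is $O(\hbar^N)$ in $\Ds m$ for all $N$ and $m$, uniformly in $j$. Multiplying by $c_j$, summing, and using \eqref{e:poly}, we get $\Pi_{J_1}(\chi v)\approx\chi v$. Also $E_\infty G(\chi v)\approx0$, by \eqref{e:poly}. Hence, by \eqref{e:Pit},
\begin{equation}\label{e:near}
\unear\approx\chi v .
\end{equation}

\paragraph{Step 3: the part away from the black box.}
Since $\gamma(1-\chi)=1-\chi$,
\[
(1-\chi)v-\ufar=\sum_jc_j\,\gamma(I-F)\big((1-\chi)\phi_j\big).
\]
By \eqref{e:local}, $\|\gamma y\|_{\Ds m}\leq C_m\|y\|_{H^{2m}(\T)}$ for smooth $y$. Thus \eqref{e:tail}, with $U=\Omega$ and $\theta=1-\chi$, and \eqref{e:poly} give
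\begin{equation}\label{e:far}
\ufar\approx(1-\chi)v .
\end{equation}

\paragraph{Step 4: the bounds \eqref{e:HF} and \eqref{e:small}.}
Adding \eqref{e:near} and \eqref{e:far} gives $\uA\approx v$, and hence \eqref{e:HF}. By \S\ref{s:local}, $\chi v$ and $(\Ps)^m(\chi v)$ vanish on $B_{\Rc}^c$. By \eqref{e:local}, $(1-\chi)v$ and $(\Ps)^m((1-\chi)v)$ vanish on $B_{\Rb}$, including their $\cH_{R_0}$-components. So \eqref{e:near} and \eqref{e:far} also imply \eqref{e:small}.

\subsection{The case $\rho=1$, and independence of $\cE$}

If $\rho=1$, take instead $\uA:=\widetilde\Pi v$ and $\uH:=w-\uA$. Then \eqref{e:global} follows from \eqref{e:Pireg} and \eqref{e:poly}. Since $J_0\subset J_1$, we have $\widetilde\Pi v=v-E_\infty Gv\approx v$, and \eqref{e:HF} again follows from \eqref{e:high}.

In both constructions, $\cE$ enters the functions and the hidden constants only through the term $E_\infty G$ in \eqref{e:Pit}. If $E_\infty=0$, then $\widetilde\Pi=\Pi_{J_1}$ and this dependence disappears. This proves Theorem A.\qed

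\begin{remark}[Smooth coefficients and no obstacle]
If $\Ps=\Q$ on the whole torus, then Lemma \ref{l:fourier} applies to the $\phi_j$ with $U=\T$ and $\theta=1$, and gives $Fv\approx v$. One can then take for $\uA$ the trigonometric polynomial $Fv$. This gives a splitting with $\uA$ entire, as in \cite{LSW22} and \cite[Theorem D]{GLSW23}, again without pseudodifferential operators.
\end{remark}

\appendix
\section{The two stronger readings in Remark \ref{r:wording}}\label{s:app}

\subsection{Choosing $\uH$ and $\uA$ independently of $\widetilde R$}\label{s:diag}

We first note that
\begin{equation}\label{e:mult}
r\approx0,\ \theta\in\Cc(\Omega)\quad\Longrightarrow\quad\theta r\in\Cc(\Omega),\ \theta r\approx0 .
\end{equation}
To see this, let $Q_2:=\sum_{|\alpha|=2}a_\alpha D^\alpha$, which is elliptic and independent of $\hbar$. For $V\Subset V'\Subset\Omega$ and $s\geq0$, classical interior regularity \cite[Chapter 5, \S11]{Ta11} gives
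\[
\|r\|_{H^{s+1}(V)}\leq C\big(\|Q_2r\|_{H^{s-1}(V')}+\|r\|_{H^s(V')}\big)\leq C\hbar^{-2}\big(\|\Q r\|_{H^s(V')}+\|r\|_{H^s(V')}\big).
\]
Since $r\approx0$ implies $\Ps r\approx0$, induction on $s$ shows that every $r\approx0$ is $O(\hbar^\infty)\|g\|_\cH$ in every $H^s_{\rm loc}(\Omega)$. Now \eqref{e:mult} follows from \eqref{e:local}.

The rest is a summation in the style of Borel's lemma. Take $R_\sharp>s_1>s_2>\dots\to R_0$ with $\rho=1$ on $B_{s_1}$. For each $n$, carry out the construction of \S\ref{s:dec} with all four radii in $(s_{n+1},s_n)$, and write $\chi_n,y_n,z_n$ for the resulting $\chi,\unear,\ufar$. Let $\theta_n\in\Cc(\{s_{n+1}<|x|<s_n\})$ equal one near the corresponding shell $\Sigma_n:=\{\Ra\leq|x|\leq\Rd\}$.

We have $r_n:=y_n+z_n-\widetilde\Pi v\approx0$. By \eqref{e:mult}, there is $\hbar_n\in(0,1/n]$ such that
\[
\|\theta_nr_n\|_{\Ds m}\leq2^{-n}\hbar^n\|g\|_\cH\quad\text{for }m\leq n,\ \hbar\leq\hbar_n .
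\]
For $\hbar>\hbar_n$, redefine $(y_n,z_n):=(\widetilde\Pi v,0)$, so that $r_n=0$. This pair still satisfies \eqref{e:LFnear} and \eqref{e:LFfar}. It also still satisfies \eqref{e:near} and \eqref{e:far}, with constants depending on $n$. Indeed, $\widetilde\Pi v\approx v$, and $\|(1-\chi_n)v\|_{\Ds m}\leq C_{m,n}\|g\|_\cH$ for $\hbar>\hbar_n$ by \eqref{e:interior} and \eqref{e:poly}.

Now put
\[
\uA:=\widetilde\Pi v+\sum_n\theta_nr_n,\qquad\uH:=w-\uA .
\]
The sum is finite for each $\hbar$. Given $N$ and $m$, the terms with $n\geq\max\{N,m\}$ contribute at most $\hbar^N\|g\|_\cH$ in $\Ds m$, and each of the finitely many others is $\approx0$. Thus $\uA\approx v$, and \eqref{e:HF} holds.

Given $\widetilde R$, choose $n$ with $s_n\leq\widetilde R$. The difference $e:=\uA-y_n-z_n$ is $\approx0$. It vanishes near $\Sigma_n$, because the $\theta_l$ have disjoint supports. Put
\[
\unear:=y_n+(1-\chi_n)e,\qquad\ufar:=z_n+\chi_ne .
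\]
These sum to $\uA$. By \eqref{e:mult} they satisfy \eqref{e:near} and \eqref{e:far}, and hence \eqref{e:small}. The function $(1-\chi_n)e\in\Cc(\Omega)$ vanishes near $B_{\Rd}$, so by Definition \ref{d:diff} it does not affect \eqref{e:LFnear}. Likewise $\chi_ne$ vanishes near $B_{\Ra}^c$ and does not affect \eqref{e:LFfar}. If $E_\infty=0$, none of these choices involves $\cE$.

\subsection{Non-integer $m$}

Let $m>0$ be real and let $f(t)=t^m$, with any branch for $t<0$. Since $|f(t)|\leq1+|t|^{\lceil m\rceil}$, the errors in \eqref{e:near} and \eqref{e:far} remain $O(\hbar^\infty)\|g\|_\cH$ after applying $f(\Ps)$. It therefore suffices to prove \eqref{e:small} for $\chi v$ and $(1-\chi)v$.

Let $n\geq m$ be an integer, and let $\tau_j$ be the Taylor polynomial of $f$ of degree $n$ at $\mu_j\in[\frac12,\frac32]$. Then $|f(t)-\tau_j(t)|\leq C|t-\mu_j|^{n+1}$ on $\R$, uniformly in $j$. By \eqref{e:product} and \eqref{e:moments},
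\[
\|(f-\tau_j)(\Ps)(\chi\phi_j)\|_{\Hs}\leq C\|(\Ps-\mu_j)^n[\Q,\chi]\phi_j\|_{\Hs}\leq C\hbar^{n+1},
\]
while $\tau_j(\Ps)(\chi\phi_j)$ vanishes on $B_{\Rc}^c$. The same holds with $1-\chi$ and $B_{\Rb}$ in place of $\chi$ and $B_{\Rc}^c$. Summing over $j$ with \eqref{e:poly}, and taking $n$ large, gives \eqref{e:small}. The argument applies equally to the decomposition of \S\ref{s:diag}.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Sp23}
E.~A. Spence.
A simple proof that the $hp$-FEM does not suffer from the pollution effect for the constant-coefficient full-space Helmholtz equation.
arXiv:2202.06939, 2022.
\end{thebibliography}

}

\end{document}
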